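\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Dark Matter and the Torsion Propagator\\ of the Full Spectral Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tree-level propagator of axial torsion is obtained from the spectral action in closed form, to all orders in momenta and fermion masses. It has no tachyon for any non-negative cutoff function. For positive superpositions of heat kernels its lowest pole is a pseudoscalar of positive norm, and there is no massive axial vector particle. The low-energy coupling to Majorana dark matter is fixed by Newton's constant.
\end{abstract}
\vspace{1cm}

A fermion without gauge charges still feels the spin connection, which makes torsion an economical link between dark matter (DM) and the standard model (SM). Grensing [1] has proposed that DM consists of superheavy right-handed Majorana neutrinos, and that the action of the mediating axial torsion be taken from the spectral action principle [2]. From the first three heat-kernel coefficients he infers that torsion is a Proca field, that it opens a Higgs portal, and that it raises the DM density during the expansion. Its mass and its Higgs coupling remain free, and no abundance is computed.

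Other work postulates the torsion action. A Proca mediator was studied in [3]. Shaposhnikov, Shkerin, Timiryasov and Zell [4] showed that the contact interaction of Einstein-Cartan (EC) theory can produce the observed DM, and Mudru\v{n}ka and Nakayama [5] have recently added graviton exchange. In both papers the coupling is adjustable once non-minimal terms are admitted. The spectral action with torsion is known through operators of dimension four [6,7]. That order cannot settle which particles exist, because the pole it suggests lies at the cutoff, where the expansion fails. Covariant perturbation theory [8] has been used to sum all derivatives in the spectral action for gauge fields, scalars and gravitons [9], and in the one-loop fermion determinant with torsion [10]. We know of no corresponding treatment of torsion in the spectral action.

This treatment is given here. We find that the truncated action describes a tachyon instead of a Proca field, and we prove that the full action removes the tachyon for every non-negative cutoff function. The torsion potential turns out to be exactly quadratic, and the Higgs portal cancels to all orders in the Higgs field. For positive superpositions of heat kernels we then show that torsion does contain a healthy massive particle. It has spin zero, its mass obeys a sharp upper bound, and every other torsion pole, real or complex, lies further out. The last step is to work out the abundance and the equation of state of DM. Throughout, the spectral action is used as a classical action, and its vacuum energy is assumed to be cancelled by a term independent of torsion.

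\section{Majorana fermions and axial torsion}

The fermions are those of the SM together with three right-handed neutrinos. One of the latter, $\chi$, of mass $M$, is the DM particle. A see-saw Yukawa coupling would let it decay, so we impose the symmetry $\chi\to-\chi$, which torsion respects.

We begin in euclidean signature, with hermitian matrices $\gamma^\mu$ and $\gamma_5$, and $\gamma_5^2=1$. A totally skew torsion $\Theta$ changes the Levi-Civita Dirac operator $\mathring D$ into
\begin{equation}\label{DB}
D_B=\mathring D-\frac i8\,\gamma^{\alpha\beta\gamma}\Theta_{\alpha\beta\gamma}
=\mathring D+i\gamma_5\gamma^\mu B_\mu .
\end{equation}
The real axial vector $B_\mu=\pm\frac18\varepsilon_{\mu\alpha\beta\gamma}\Theta^{\alpha\beta\gamma}$, whose sign depends on the orientation, is a quarter of the field $T^5$ of [1]. The curvature scalar of the connection with torsion is
\begin{equation}\label{RC}
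R=\mathring R-\tfrac14\,\Theta_{\alpha\beta\gamma}\Theta^{\alpha\beta\gamma}=\mathring R-\tfrac83\,B^2 .
\end{equation}

The Higgs field and the Majorana masses are collected in a hermitian matrix $\Phi$ on the finite-dimensional space of fermion species. This space carries a grading $\gamma_F$ which anticommutes with $\Phi$ and commutes with the gauge fields [2]. The complete operator and its action are
\begin{equation}\label{SA}
D=D_B\otimes1+\gamma_5\otimes\Phi ,\qquad S=\Tr f(D^2).
\end{equation}
The cutoff scale is absorbed in $f$. We take $f\ge0$ to be smooth on $[0,\infty)$ and rapidly decreasing with all derivatives, and we put
\begin{equation}
F(z)=\int_z^\infty f(z')\,dz' .
\end{equation}
The symbol $\tr$ denotes the trace over species. We assume $\tr F(\Phi^2)>0$, which will be seen to mean that Newton's constant is finite.

Two properties of \eqref{SA} are needed. First, $D_B$ anticommutes with $\gamma_5$. For constant $\Phi$ and vanishing gauge fields this gives
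\begin{equation}\label{split}
D^2=D_B^2+\Phi^2 ,
\end{equation}
so that an eigenvalue $m$ of $\Phi$ merely shifts the cutoff function to $f_m(z)=f(m^2+z)$.

Second, reversing the orientation replaces $(\gamma_5,B)$ by $(-\gamma_5,-B)$. This leaves $D_B$ unchanged, and the sign change of $\gamma_5\otimes\Phi$ is undone by conjugation with $\gamma_F$. Every term of $S$ that is odd in $B$ therefore contains an $\varepsilon$-tensor. A term bilinear in $B$ and a scalar, vector or metric perturbation involves a single momentum, so it offers at most three indices to antisymmetrize. Hence torsion does not mix with the other bosons in the flat vacuum, and its propagator can be computed separately.

\section{Spectral action to all orders in derivatives}

Let $B$ be a rapidly decreasing field on $\mathbb R^4$. As in [9], the operator for $B=0$ is subtracted under the trace. We write $B=B_T+B_L$ for the parts transverse and parallel to the momentum $p$. The quadratic action then has the form
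\begin{equation}\label{S2}
S_2=\int\frac{d^4p}{(2\pi)^4}\Big(K_T(p^2)\,|B_T(p)|^2+K_L(p^2)\,|B_L(p)|^2\Big).
\end{equation}

By \eqref{split} it suffices to treat one eigenvalue $m$. Squaring \eqref{DB} gives $D_B^2=\mathring D^2+W+B^2$, with $W=\{\mathring D,i\gamma_5\gamma^\mu B_\mu\}$. Between plane waves of momenta $k$ and $q=k+p$, and with $r=k+q$, one finds
\begin{equation}\label{W}
W=i\gamma_5\big(\gamma^{\mu\nu}B_\mu r_\nu-p\cdot B\big),\qquad
\|W\|^2=4\big(|p\cdot B|^2+r^2|B|^2-|r\cdot B|^2\big),
\end{equation}
where $\|W\|^2$ is the spinor trace of $W^\dagger W$. As $W$ is traceless there is no linear term. Second-order perturbation theory for a trace (see e.g.\ [11]) gives
\begin{equation}\label{pert}
S_2=\int\frac{d^4p\,d^4k}{(2\pi)^8}\Big(4f_m'(k^2)\,|B|^2+\frac12\,\|W\|^2\,
\frac{f_m'(q^2)-f_m'(k^2)}{q^2-k^2}\Big).
\end{equation}
The difference quotient equals $\int_0^1d\alpha\,f_m''(l^2+u)$, where
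\begin{equation}
l=k+\alpha p,\qquad u=\alpha(1-\alpha)p^2 .
\end{equation}
Since $r=2l+(1-2\alpha)p$, the average of $\|W\|^2$ over the directions of $l$ is
\[
4\big(3l^2|B|^2+(1-2\alpha)^2p^2|B_T|^2+p^2|B_L|^2\big).
\]
With $z=l^2$ the measure $d^4l/(2\pi)^4$ becomes $z\,dz/16\pi^2$. Partial integration supplies the radial integrals
\begin{gather*}
\int_0^\infty z f_m'(z)\,dz=-F(m^2),\qquad
\int_0^\infty z f_m''(z+u)\,dz=f(m^2+u),\\
\int_0^\infty z^2f_m''(z+u)\,dz=2F(m^2+u).
\end{gather*}
The contributions of the eigenvalue $m$ are thus
\begin{align}
16\pi^2K_T&=-4F(m^2)+\int_0^1\!d\alpha\,\big(12F(m^2+u)+2(1-2\alpha)^2p^2f(m^2+u)\big),\label{raw}\\
16\pi^2K_L&=-4F(m^2)+\int_0^1\!d\alpha\,\big(12F(m^2+u)+2p^2f(m^2+u)\big).\label{rawL}
\end{align}
The negative first term can be removed. From $\partial_\alpha F(m^2+u)=-(1-2\alpha)p^2f(m^2+u)$ we get, integrating by parts,
\[
\int_0^1d\alpha\,(1-2\alpha)^2p^2f(m^2+u)=2F(m^2)-2\int_0^1d\alpha\,F(m^2+u).
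\]
We insert this in \eqref{raw}, use $p^2=(1-2\alpha)^2p^2+4u$ in \eqref{rawL}, and sum over the species. The outcome is the main formula of this paper:
\begin{equation}\label{main}
\boxed{\begin{aligned}
K_T(p^2)&=\frac1{2\pi^2}\int_0^1d\alpha\,\tr F(\Phi^2+u),\\
K_L(p^2)&=\frac1{2\pi^2}\int_0^1d\alpha\,\tr\big(F(\Phi^2+u)+u\,f(\Phi^2+u)\big).
\end{aligned}}
\end{equation}

Both functions take the same value $K_0$ at $p=0$, and we set $k_{T,L}=K_{T,L}/K_0$. Their expansion starts with
\begin{equation}\label{trunc}
k_T=1-\frac{p^2}{m_*^2}+O(p^4),\qquad k_L=1+O(p^4),\qquad
\frac1{m_*^2}=\frac{\tr f(\Phi^2)}{6\tr F(\Phi^2)} .
\end{equation}
For one massless species this is the Lagrangian $\big(8F(0)B^2-\frac23f(0)B_{\mu\nu}B^{\mu\nu}\big)/16\pi^2$, with $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$. It agrees with the heat-kernel coefficients of [7].

A Proca field would have $k_T=1+p^2/m^2$. The relative sign in \eqref{trunc} is the opposite one, and no rescaling of $B$, real or imaginary, changes it. So the truncated action has a tachyon at $p^2=m_*^2$, contrary to the Proca form adopted in [1].

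The full action behaves differently. All integrands in \eqref{main} are non-negative for $p^2\ge0$, and $\tr F(\Phi^2+u)$ is strictly positive for $\alpha$ near $0$. Therefore, \emph{for every non-negative cutoff function and every mass matrix,}
\begin{equation}\label{pos}
K_L(p^2)\ \ge\ K_T(p^2)\ >\ 0\qquad\text{\emph{for all} }p^2\ge0 .
\end{equation}
\emph{The second variation of the spectral action with respect to torsion is strictly positive, and there is no tachyon.}

This conclusion is out of reach of the heat-kernel expansion at any order. If $f$ is constant near the eigenvalues of $\Phi^2$, all higher Taylor coefficients in \eqref{trunc} vanish. The series then keeps its tachyon, while \eqref{pos} remains true.

\section{Coupling of torsion to dark matter}

At low momenta one can also sum all powers of the torsion. Let $B$ be constant, of arbitrary size. According to \eqref{W}, $W$ is then traceless with $W^2=4B^2k_\perp^2$, where $k_\perp$ is the part of $k$ orthogonal to $B$. The eigenvalues of $D_B^2$ are consequently $k_\parallel^2+(|k_\perp|\pm|B|)^2$, each occurring twice. The two signs combine into one integral over the real line, and the action per volume of one species is
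\begin{align}
\frac{S}{\rm vol}&=\frac1{2\pi^3}\int_{\mathbb R^2}dk_\parallel\,dy\;(y-|B|)^2f_m(k_\parallel^2+y^2)\notag\\
&=\frac1{4\pi^2}\int_0^\infty zf_m(z)\,dz+\frac{F(m^2)}{2\pi^2}\,B^2 .\label{const}
\end{align}
\emph{The torsion potential is exactly quadratic.} The absence of a $B^4$ term was noticed in [7], and a related exact evaluation on the three-sphere is due to Lai and Teh [12].

On a curved manifold the second heat-kernel coefficient [6,7], applied to the cutoff function $f_m$, contributes $-F(m^2)\mathring R/48\pi^2$. Count $B$ as one derivative. At second order in derivatives no term with an $\varepsilon$-tensor can be formed, and the coefficients of $\mathring R$ and $B^2$ can be read off at constant $\Phi$. Apart from the torsion-independent Higgs potential and kinetic term, the action at this order is therefore
\begin{equation}\label{lock}
\int d^4x\sqrt g\;\frac{\tr F(\Phi^2)}{48\pi^2}\,\big(-\mathring R+24B^2\big).
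\end{equation}
The number $24$ is contained in the leading coefficient of [6]; here it is seen to hold to all orders in $\Phi$. With $\Phi_0$ the vacuum value and $\kappa^2=8\pi G$ we obtain
\begin{equation}\label{K0}
\frac1{\kappa^2}=\frac{\tr F(\Phi_0^2)}{24\pi^2},\qquad K_0=\frac{12}{\kappa^2}.
\end{equation}

Expanding \eqref{lock} in the Higgs field $\phi$ yields the term $B^2|\phi|^2$, which serves as a portal in [1]. Now put $\Omega^2=\tr F(\Phi^2)/\tr F(\Phi_0^2)$ and pass to the Einstein frame, $\tilde g=\Omega^2g$ and $\tilde\psi=\Omega^{-3/2}\psi$, keeping $B_\mu$ fixed. Then $\Omega^2\sqrt g\,g^{\mu\nu}=\sqrt{\tilde g}\,\tilde g^{\mu\nu}$, and the coupling of $B_\mu$ to the fermions is invariant. Thus \emph{in the Einstein frame the two-derivative action contains no coupling of torsion to any power of the Higgs field.} The rescaled Majorana mass $M/\Omega$ does depend on $\phi$, but it does so without torsion as well.

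We pass to signature $(-+++)$ by continuing $\Theta$ like any other tensor. The $\varepsilon$-tensor acquires a factor $i$, so that $B_\mu=\pm iS_\mu$ with a real axial vector $S_\mu$ (cf.\ [13]). The Lagrangian becomes $S\cdot KS+S_\mu J_5^\mu$. Here $K$ is the kernel of \eqref{S2}, and $J_5$ is the total axial current, to which DM contributes $\frac12\bar\chi\gamma^\mu\gamma_5\chi$. Eliminating $S_\mu$ leaves
\begin{equation}\label{exch}
\mathcal L=-\frac{\kappa^2}{48}\,J_5^\mu(-p)\Big[\frac{\eta_{\mu\nu}}{k_T}
+\frac{p_\mu p_\nu}{p^2}\Big(\frac1{k_L}-\frac1{k_T}\Big)\Big]J_5^\nu(p).
\end{equation}
The bracket is regular at $p^2=0$, and well below the cutoff we are left with
\begin{equation}\label{contact}
\mathcal L=-\frac{\kappa^2}{48}\,J_5^\mu J_{5\mu}.
\end{equation}
As a check on sign and normalization, the same steps applied to \eqref{RC}, with $8/3$ in place of $24$, reproduce the EC interaction $-\frac3{16}\kappa^2J_5^2$ of [4].

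The DM coupling is thus one ninth of the EC value, whatever the cutoff function and the fermion masses. By \eqref{const}, no higher powers of $J_5$ without derivatives accompany it.

\section{Mass and spin of the mediator}

Particles correspond to poles of \eqref{exch} at $p^2<0$, so $f$ must now be specified at negative arguments. If it stays non-negative there, $F$ is non-increasing on the whole line, and \eqref{main} gives $k_T\ge1$ for $p^2\le0$. Together with \eqref{pos} this shows that \emph{there is no spin-one pole at any real $p^2$.}

The longitudinal part depends on $f$. For a cutoff that is flat near the eigenvalues of $\Phi_0^2$, the continuation from small momenta gives $k_L=1$ and no particle. We now consider positive superpositions of heat kernels,
\begin{equation}\label{cm}
f(z)=\int e^{-tz}\,d\mu(t),
\end{equation}
where $\mu\ne0$ is a finite positive measure supported in an interval $[t_-,t_+]$ with $t_->0$. These functions are entire, so the continuation is unambiguous. They include the usual choice $f\propto e^{-z/\Lambda^2}$.

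Let $\langle\cdot\rangle$ be the average in the probability measure proportional to $t^{-1}\tr e^{-t\Phi_0^2}\,d\mu(t)$. Then $\langle t\rangle=6/m_*^2$. With $s=-p^2$ and $\zeta=\alpha(1-\alpha)ts$, eq.~\eqref{main} reads
\begin{equation}\label{avg}
k_T(-s)=\Big\langle\int_0^1d\alpha\,e^{\zeta}\Big\rangle,\qquad
k_L(-s)=\Big\langle\int_0^1d\alpha\,(1-\zeta)e^{\zeta}\Big\rangle=\langle h(ts)\rangle .
\end{equation}
Using $\int_0^1\alpha^n(1-\alpha)^nd\alpha=n!^2/(2n+1)!$ we have
\begin{equation}\label{h}
h(y)=1-\sum_{n\ge2}c_ny^n=1-\frac{y^2}{60}-\frac{y^3}{420}-\frac{y^4}{5040}-\dots,\qquad
c_n=\frac{(n-1)\,n!}{(2n+1)!}.
\end{equation}

All $c_n$ are positive. Hence $k_L(-s)$ decreases strictly from $1$ to $-\infty$ on $s\ge0$. It has exactly one zero there, $s=m_0^2$, which is simple and satisfies
\begin{equation}\label{zero}
\sum_{n\ge2}c_n\langle t^n\rangle\,m_0^{2n}=1 .
\end{equation}
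Likewise $h$ has one positive zero $y_0$. The sum in \eqref{h} equals $0.99$ at $y=5.2$, and its first four terms exceed $1$ at $y=5.25$; interpolation gives $y_0\approx5.22$. Because $h$ is decreasing and strictly concave, Jensen's inequality yields $h(t_+s)\le k_L(-s)\le h(\langle t\rangle s)$. It follows that
\begin{equation}\label{mass}
\frac{y_0}{t_+}\ \le\ m_0^2\ \le\ \frac{y_0}{6}\,m_*^2 ,
\end{equation}
with equality on the right precisely for a single heat kernel.

Near the zero, \eqref{exch} takes the form
\begin{equation}\label{res}
\mathcal L\simeq\frac1{2v_0^2}\,\frac{|p\cdot J_5|^2}{p^2+m_0^2},\qquad
v_0^2=\frac{24}{\kappa^2}\sum_{n\ge2}n\,c_n\langle t^n\rangle\,m_0^{2n}\ >\ \frac{48}{\kappa^2},
\end{equation}
where the inequality follows from \eqref{zero}. This is the exchange of a pseudoscalar $a$ with Lagrangian $-\frac12(\partial a)^2-\frac12m_0^2a^2+a\,\partial_\mu J_5^\mu/v_0$. As $v_0^2>0$, the particle is not a ghost.

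It remains to exclude complex poles below this one. Let $s$ be complex with $|s|\le m_0^2$. By \eqref{zero} and the triangle inequality, $\sum c_n\langle t^n\rangle s^n=1$ requires $|s|=m_0^2$ and that $s^2$ and $s^3$ be both positive. So $s=m_0^2$ is the only zero of $k_L$ in the disc.

For $k_T$ we use the inequality
\begin{equation}\label{ineq}
\operatorname{Re}e^{\zeta}\ \ge\ \frac2e\,(1-x)\,e^{x},\qquad x=|\zeta|,\quad\zeta\in\mathbb C .
\end{equation}
To prove it, write $\zeta=\sigma+i\tau$, where we may take $\tau\ge0$. Suppose first that $x\le1$. Integrating $\tan\tau\le\tan(\arcsin\tau)=\tau/\sqrt{1-\tau^2}$ gives
\[
-\ln\cos\tau\le1-\sqrt{1-\tau^2}\le x-\sqrt{x^2-\tau^2}\le x+\sigma .
\]
Thus $\operatorname{Re}e^\zeta\ge e^{-x}$, and \eqref{ineq} follows from $(1-x)e^{2x}\le e/2$. If $x>1$, the right side of \eqref{ineq} is negative, and only the case $\cos\tau<0$ needs attention. Then $\pi/2<\tau\le x$, so that
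\[
|\cos\tau|\le\min\Big(1,\,x-\frac\pi2\Big)\le\frac2\pi(x-1)<\frac2e(x-1).
\]
Since $e^\sigma\le e^x$, the proof of \eqref{ineq} is complete.

The inequality is strict near $\zeta=0$. Averaging it as in \eqref{avg} therefore gives
\begin{equation}
\operatorname{Re}k_T(-s)\ >\ \frac2e\,k_L(-|s|)\ \ge\ 0\qquad\text{for }|s|\le m_0^2 .
\end{equation}
We have shown the following. \emph{For every cutoff function \eqref{cm} and every mass matrix, the torsion propagator has exactly one pole in the closed disc $|p^2|\le m_0^2$. It is a pseudoscalar of positive norm, whose mass obeys \eqref{mass} and whose decay constant exceeds $\sqrt{48}/\kappa$.} Pseudoscalar torsion modes are familiar from actions with suitably chosen curvature-squared terms [14]. Here the mode arises without such a choice. It is absent from the dimension-four action because $k_L$ has no term of order $p^2$.

For the SM the bound can be expressed through known constants. The space of species has dimension $96$, and the unified gauge coupling $g$ obeys $g^2f(0)=\pi^2/2$ [2]. When the fermion masses lie well below the cutoff, $\tr f(\Phi_0^2)=48\pi^2/g^2$, and \eqref{trunc} and \eqref{K0} give
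\begin{equation}\label{SM}
m_*^2=\frac{3g^2}{\kappa^2},\qquad m_0\le\sqrt{\frac{y_0}2}\;\frac g\kappa\approx1.6\,\frac g\kappa .
\end{equation}
A single heat kernel thus puts the mediator at the Planck scale. A cutoff with several scales can make it much lighter, because \eqref{zero} implies $m_0^4<60/\langle t^2\rangle$, and $\langle t^2\rangle$ is unbounded at fixed $\langle t\rangle$. Even then the coefficient $M/v_0$ of its coupling $a\,\bar\chi i\gamma_5\chi$ to DM stays below $\kappa M/\sqrt{48}$.

\section{Torsion and the cosmology of dark matter}

We assume that $M$ and the temperature $T$ are small compared with all scales in $f$, so that \eqref{contact} applies.

The production rate can be taken from Mudru\v{n}ka and Nakayama [5, eq.~(4.21)]. They consider a Dirac singlet with $M\ll T$ in the SM plasma, coupled through gravitons and through an axial contact term of $\lambda$ times the EC strength. The number of particles produced per volume and time is
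\[
\frac{16087+99225\,\lambda^2}{20736000}\;\pi^3\kappa^4T^8 .
\]
In this limit a Dirac field consists of two Weyl fields produced at equal rates, so a Majorana field receives half. Eq.~\eqref{contact} supplies the value $\lambda=1/9$, and the rate becomes
\begin{equation}\label{rate}
\mathcal R=\frac{541\,\pi^3}{1296000}\,\kappa^4T^8 .
\end{equation}
Torsion accounts for $7\%$ of it, against $86\%$ in EC theory, and the total is smaller by a factor $6.7$.

In the radiation era the entropy density is $\mathfrak s=2\pi^2g_*T^3/45$ and the Hubble rate is $H=\pi\kappa T^2\sqrt{g_*/90}$, with $g_*=106.75$. The yield accumulated below the reheating temperature $T_R$ is
\begin{equation}
Y=\int_0^{T_R}\frac{\mathcal R\,dT}{\mathfrak s\,HT}=2.69\times10^{-5}\,(\kappa T_R)^3 .
\end{equation}
If no entropy is released later, $\Omega_\chi h^2=2.74\times10^8\,YM/{\rm GeV}$, that is
\begin{equation}\label{omega}
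\Omega_\chi h^2\approx0.12\;\frac{M}{2.3\times10^{11}\,{\rm GeV}}\,
\Big(\frac{T_R}{10^{13}\,{\rm GeV}}\Big)^3,\qquad M\ll T_R .
\end{equation}
No torsion parameter remains. For the reheating temperature $10^{13}$ GeV considered in [1], thermal production gives the observed density at $M\approx2\times10^{11}$ GeV, inside the mass range proposed there. Production by the inflaton or by the expansion itself comes in addition, and can dominate, in particular if $H$ ever exceeded $M$. In general, therefore, \eqref{omega} is a lower bound on the abundance.

We turn to the effect of torsion on the gas once it has been produced. Write $\chi$ in terms of a two-component field $\xi$, with current $J_5^\mu=(\xi^\dagger\xi,\,\xi^\dagger\vec\sigma\xi)$ and mass term $M(\xi_2\xi_1+{\rm h.c.})$ in the Hamiltonian. For anticommuting fields $(\xi^\dagger\vec\sigma\xi)^2=-3(\xi^\dagger\xi)^2$, so that \eqref{contact} gives the energy density
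\begin{equation}\label{Hint}
\mathcal H=\frac{\kappa^2}{48}\,J_5^\mu J_{5\mu}=-\frac{\kappa^2}{6}\,\xi_1^\dagger\xi_2^\dagger\xi_2\xi_1 .
\end{equation}
Products are normal ordered with respect to the vacuum. Consider a homogeneous, isotropic gas with arbitrary occupation numbers $N_\pm(|\vec k|)$ for the two helicities. With $E^2=\vec k^2+M^2$, its number, scalar and chiral densities are
\begin{equation}\label{dens}
(n,\;n_s,\;n_5)=\sum_\pm\int\frac{d^3k}{(2\pi)^3}\,N_\pm\,\Big(1,\;\frac ME,\;\pm\frac{|\vec k|}E\Big).
\end{equation}
Isotropy gives $\langle\xi_a^\dagger\xi_b\rangle=\frac12n_5\delta_{ab}$. Differentiating the energy of the free gas with respect to the modulus and the phase of $M$ gives $\langle\xi_2\xi_1\rangle=\frac12n_s$. Wick's theorem then yields, to first order in $\kappa^2$,
\begin{equation}\label{rho}
\delta\rho=-\frac{\kappa^2}{24}\,\big(n_s^2+n_5^2\big),\qquad
-\frac{\kappa^2n^2}{24}\le\delta\rho\le0 .
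\end{equation}
The bound holds because the last two entries in \eqref{dens} form a unit vector. It is attained by a cold gas, where $n_s=n$. The density $\rho$ and the pressure $P=n\,d\rho/dn-\rho$ that enter the Friedmann equations are in that case
\begin{equation}\label{eos}
\rho=Mn-\frac{\kappa^2n^2}{24},\qquad P=-\frac{\kappa^2n^2}{24}.
\end{equation}

Terms that dilute like $n^2$ are well known in EC cosmology [15]; the spectral action fixes their coefficient for Majorana DM. Eq.~\eqref{eos} replaces eq.~(4.9) of [1], which has $\delta\rho>0$ and $\delta P=-\delta\rho/3$, and which was derived by varying the metric after inserting the cosmological ansatz. Since $\kappa^2Mn\le3H^2$ at this order, the relative correction to the density is at most $H^2/8M^2$. Torsion therefore contributes to the DM abundance through the production rate \eqref{rate}, and does not raise it afterwards.

\section{Summary and open questions}

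Eq.~\eqref{main} extends the quadratic torsion action from three heat-kernel coefficients to all orders in derivatives and masses. It shows that the vacuum without torsion has no tachyonic torsion mode for any non-negative cutoff. For the cutoffs \eqref{cm} the mediator sought in [1] exists as a pseudoscalar of positive norm, subject to the bounds \eqref{mass} and \eqref{res}. For every cutoff the low-energy interaction is \eqref{contact} and the Higgs portal cancels. The thermal abundance of superheavy Majorana DM then depends only on its mass and the reheating temperature.

The statements about particles rest on the continuation of a euclidean action, and loop corrections are not included. For the cutoffs \eqref{cm}, $k_T$ is of exponential type without being a pure exponential, so it has complex zeros outside the disc of section 4. We make no claim of unitarity at those energies, nor for the graviton sector. Finally, \eqref{pos} covers weak torsion of any wavelength and \eqref{const} covers constant torsion of any strength. Whether zero torsion minimizes the spectral action among all torsion fields on flat space is left open.

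\end{document}
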